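\documentclass[11pt]{article}
\usepackage{amssymb,mathtools,amsthm,enumerate,parskip,geometry}
\usepackage[round]{natbib}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\restr}{\upharpoonright}
\newcommand{\Km}{\mathit{Km}}
\newcommand{\KM}{\mathit{KM}}
\DeclareMathOperator{\capi}{cap}
\DeclareMathOperator{\comp}{comp}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}
\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}

\title{The cost of saving for enumerable strategies\\ and the G\'acs--Day gap on nearly random strings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
If a computable betting strategy multiplies its capital by $2^d$ on a string, then the string can be compressed by $d-O(1)$ bits. G\'acs and Day showed that this fails for enumerable strategies. For strings of length $n$, Day's lower bound on the loss has order $\log\log n$, while the classical upper bound has order $\log n$. We determine the order of the loss on nearly random strings. On the one hand, capital $2^d$ can always be withdrawn from the game, and turned into compression, at a cost of $O(\log d+\log\log n)$ bits. On the other hand, an enumerable strategy can win $(\log n)^{1/7}$ on a string that the optimal monotone machine does not compress by a single bit. Hence the gap between monotone and a priori complexity is $\Theta(\log\log n)$ on strings of polylogarithmic randomness deficiency, and the two complexities define different notions of a random string. We also show that the corresponding deficiencies of infinite sequences can differ by the logarithm of their value, which is optimal up to lower order terms.
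\end{abstract}

\section{Introduction}\label{intro}

Winning a large sum in a casino is one thing, and taking it home is another. \citet{Teutsch} showed that an integer-valued strategy may win unbounded capital on a sequence where no such strategy can withdraw an unbounded amount. \citet{BF} studied wagers that are multiples of a shrinking unit $2^{-g(n)}$. They found that saving is always possible under \emph{fine granularity}, $\sum_n 2^{-g(n)}<\infty$, and that it cannot be done uniformly otherwise. One motive for such questions is the correspondence between capital and oracle-use. For example, the same series determines the optimal redundancy of computations from random oracles \citep{BLT,BL}.

The strategies that arise from oracle computations, and that define Martin-L\"of randomness, are \emph{enumerable}: their capital is only approximable from below. For these strategies there is an obstacle to saving even when money is infinitely divisible. The usual method withdraws a sum at the first position where the capital passes a threshold, but during an enumeration this position may keep moving toward the start of the game. We ask:
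\begin{equation}\label{question}
\parbox{12.5cm}{how much of the capital of an enumerable strategy can be saved, either as money withdrawn or as bits removed from a description of the outcomes?}
\end{equation}
In terms of bits, this is a classical question. Let $M$ be the optimal enumerable strategy, let $\KM(\sigma)=|\sigma|-\log M(\sigma)$ be the a priori complexity, and let $\Km$ be the monotone complexity. We measure capital and compression by
\[
\capi(\sigma)=\log M(\sigma)=|\sigma|-\KM(\sigma)
\qquad\text{and}\qquad
\comp(\sigma)=|\sigma|-\Km(\sigma).
\]
Both are measures of randomness deficiency, and $\comp\le\capi+O(1)$. \citet{Levin} showed that the capital of any computable strategy can be turned into compression with a constant loss, and conjectured that $\Km=\KM+O(1)$. \citet{Gacs83} refuted the conjecture. \citet{Day} proved that for each $c<1$ the gap exceeds $c\log\log|\sigma|$ on infinitely many binary strings. The classical upper bound on the gap is $g(|\sigma|)+O(1)$ for any computable $g$ of fine granularity, so it has order $\log|\sigma|$. These results do not say whether a large capital guarantees any compression at all.

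{\bf Our contribution.}
We first show that the dependence on the length can be made exponentially smaller, at a price which is logarithmic in the deficiency.
\begin{equation}\label{pos}
\parbox{13cm}{{\em Possibility of saving:} if $\capi(\sigma)>d$ and $|\sigma|=n$, then for each computable nondecreasing $g$ of fine granularity, $d-g(d)-2g(\floor{\log n})-O(1)$ bits can be saved by the time $\sigma$ is reached.}
\end{equation}
The loss of order $\log\log n$ cannot be avoided, and it can consume the entire capital.
\begin{equation}\label{neg}
\parbox{13cm}{{\em Capital without compression:} for all large $n$ there is a string $\sigma$ of length at most $n$ with $\capi(\sigma)\ge\frac17\log\log n$ and $\comp(\sigma)\le 0$.}
\end{equation}
Thus no unbounded nondecreasing function of the capital is a lower bound on the compression. In other words, strings that are random according to $\Km$ need not be random according to $\KM$, whatever constant is allowed. Together, \eqref{pos} and \eqref{neg} give matching bounds.
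\begin{equation}\label{tight}
\parbox{13cm}{{\em The order of the gap:} among strings of length at most $n$ and deficiency polylogarithmic in $n$, the maximum of $\Km-\KM$ is $\Theta(\log\log n)$.}
\end{equation}
We do not determine the order of the gap over strings of unrestricted deficiency.

In an infinite play the compression may take place long after the capital is won. For a sequence $X$, let $\capi(X)$ and $\comp(X)$ be the suprema of the two quantities over the prefixes of $X$. By the theorem of \citet{Levin} and \citet{Schnorr}, each is finite exactly when $X$ is Martin-L\"of random. We show that even unlimited delay does not make them equal.
\begin{equation}\label{inf}
\parbox{13cm}{{\em Infinite plays:} there are random $X$ with $\capi(X)$ arbitrarily large and $\comp(X)<\capi(X)-\log\capi(X)$. The logarithm is optimal up to lower order terms.}
\end{equation}

{\bf Earlier work and methods.}
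Deficiencies of infinite sequences were compared by \citet{Gacs80}, \citet{BGHRS} and \citet{Novikov}. The standard ones agree up to a logarithmic term, and Novikov showed that this term is needed for certain pairs of them. We know of no earlier separation of the pair in \eqref{inf}.

Our lower bounds use two ideas of \citet{Gacs83}. The first is to suspend the play at a string while the opponent holds space in reserve for it. The second is to play successive subgames at increasingly coarse scales. Running subgames in parallel rounds, in order to keep the strings short, is due to \citet{Day}; see also the exposition in \citet{SUV}. The new difficulty in \eqref{neg} is that the size of each request is dictated by the length of its string. We overcome it by playing the same strategy twice on the same part of the Cantor space, so that the opponent's costs add up while our costs overlap. The proof of \eqref{pos} combines a stopping-time argument of Calder\'on--Zygmund type with the familiar grouping of integers by their largest power-of-two divisor.

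{\bf Outline.}
The definitions are in \S\ref{prelim}. In \S\ref{results} we state \eqref{pos}, \eqref{neg}, \eqref{tight} and \eqref{inf} as Theorem \ref{upper}, Theorem \ref{lower}, Corollary \ref{order} and Theorem \ref{seq}. All of them are proved there, except for Theorem \ref{lower}, which occupies \S\ref{mainproof}. Some questions are collected in \S\ref{concl}.

\section{Capital, withdrawals and descriptions}\label{prelim}

Strings are binary, $\lambda$ is the empty string, and logarithms have base 2. We write $\tau\preceq\sigma$ if $\tau$ is a prefix of $\sigma$; every string is a prefix and an extension of itself. The \emph{cylinder} $[\sigma]$ is the set of infinite extensions of $\sigma$, and $\mu$ is the uniform measure. The facts in this section can be found in \citet{DH} or \citet{SUV}.

A \emph{supermartingale} is a function $T$ from strings to nonnegative reals with $2T(\sigma)\ge T(\sigma0)+T(\sigma1)$. It is \emph{enumerable} if its values are uniformly approximable from below. We fix an enumerable supermartingale $M$, with $M(\lambda)\le1$, which dominates all others up to a constant factor. By Kolmogorov's inequality,
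\begin{equation}\label{Ud}
\mu(U_d)\le 2^{-d},\qquad\text{where } U_d=\bigcup\{[\sigma]: M(\sigma)>2^d\}.
\end{equation}

{\bf Withdrawals.}
Let $K$ be the prefix-free complexity. We use the Kraft--Chaitin theorem in the following form: if $A$ is a c.e.\ set of pairs $(\tau,l)$ with $\sum_{(\tau,l)\in A}2^{-l}\le1$, then $K(\tau)\le l+O(1)$ for all $(\tau,l)\in A$. The supermartingale $\sigma\mapsto\sum_{\tau\succeq\sigma}2^{|\sigma|-K(\tau)}$ withdraws the amount $2^{|\tau|-K(\tau)}$ at position $\tau$. By the coding theorem, this is the largest enumerable schedule of withdrawals, up to a constant factor. So $K(\tau)\le|\tau|-d$ can be read as saying that $2^d$ is withdrawn at $\tau$.

{\bf Descriptions.}
A \emph{monotone machine} is a c.e.\ set of pairs $(q,\tau)$ of strings in which pairs with comparable first coordinates have comparable second coordinates. A string $p$ \emph{describes} $\sigma$ if the machine contains some $(q,\tau)$ with $q\preceq p$ and $\sigma\preceq\tau$. It follows that
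\begin{equation}\label{disj}
\text{descriptions of incomparable strings have disjoint cylinders.}
\end{equation}
We fix an optimal monotone machine and let $\Km(\sigma)$ be the least length of a description of $\sigma$. A machine may decode a prefix-free program and then copy the rest of its input. Hence withdrawals yield compression:
\begin{equation}\label{copy}
\comp(\sigma)\ge|\tau|-K(\tau)-O(1)\qquad\text{whenever }\tau\preceq\sigma.
\end{equation}
In particular, $\comp$ is bounded below by a constant.

\section{The cost of saving in finite and infinite plays}\label{results}

We call $g:\Nat\to\Nat$ \emph{fine} if it is computable and nondecreasing and $\sum_i2^{-g(i)}<\infty$. There are fine functions with $g(i)=(1+o(1))\log i$.

\begin{thm}[Possibility of saving]\label{upper}
For each fine $g$ there is a constant $c$ with the following property. If $\sigma\ne\lambda$, $d\in\Nat$ and $\capi(\sigma)>d$, then some $\tau\preceq\sigma$ satisfies
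\[
K(\tau)\le|\tau|-d+g(d)+2g(\floor{\log|\sigma|})+c.
\]
Hence $\comp(\sigma)\ge d-g(d)-2g(\floor{\log|\sigma|})-O(1)$.
\end{thm}

\begin{thm}[Capital without compression]\label{lower}
For all sufficiently large $n$ there is a string $\sigma$ of length at most $n$ such that
\[
\Km(\sigma)\ge|\sigma|\qquad\text{and}\qquad\KM(\sigma)\le|\sigma|-\tfrac17\log\log n.
\]
\end{thm}

\begin{cor}[The order of the gap]\label{order}
Consider the strings $\sigma$ of length at most $n$, for large $n$.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item The maximum of $\capi(\sigma)$ over those with $\Km(\sigma)\ge|\sigma|$ lies between $\frac17\log\log n$ and $(2+o(1))\log\log n$.
\item For each fixed $a>0$, the maximum of $\Km(\sigma)-\KM(\sigma)$ over those with $\capi(\sigma)\le(\log n)^a$ is $\Theta(\log\log n)$.
\end{enumerate}
\end{cor}
\begin{proof}
If $\capi(\sigma)\le1$ or $\sigma=\lambda$, then the capital and the gap are both bounded above by a constant. Otherwise apply Theorem \ref{upper} with $d=\ceil{\capi(\sigma)}-1$ and a fine $g(i)=(1+o(1))\log i$. This gives
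\[
\Km(\sigma)-\KM(\sigma)=\capi(\sigma)-\comp(\sigma)\le g(d)+(2+o(1))\log\log n,
\]
and both upper bounds follow. Theorem \ref{lower} gives the lower bound in (a). By the upper bound in (a), the strings it provides are eventually among those considered in (b). So it gives the lower bound in (b) as well.
\end{proof}

For infinite plays the length is irrelevant, and the cost depends only on the capital.

\begin{thm}[Infinite plays]\label{seq}
For each $c$ there is a Martin-L\"of random $X$ such that $\capi(X)>c$ and $\comp(X)<\capi(X)-\log\capi(X)-c$.
\end{thm}

The matching bound is classical: if $g$ is fine and $\capi(X)>d$, then $\comp(X)\ge d-g(d)-O(1)$. To see this, enumerate each $U_d$ as a disjoint union of cylinders $[\tau]$. By \eqref{Ud} and the Kraft--Chaitin theorem, these satisfy $K(\tau)\le|\tau|-d+g(d)+O(1)$, and \eqref{copy} applies. Here $\tau$ may be much longer than the prefix on which the capital was won. Theorem \ref{upper} removes this delay.

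\subsection{Saving without delay: proof of Theorem \ref{upper}}

By adding a constant to $g$ we may assume that $\sum_i2^{-g(i)}\le1/2$. Define thresholds
\[
\theta_0=1\qquad\text{and}\qquad\theta_{r+1}=\theta_r-2^{-g(r)},
\]
so that $1/2<\theta_r\le1$ for all $r$. The \emph{class} of a nonempty string $\tau$ is the largest $r$ such that $2^r$ divides $|\tau|$.

Fix $d$, and let $U_{d,s}$ be a computable increasing sequence of clopen sets with union $U_d$. A string $\tau$ of class $r$ is \emph{ripe} at stage $s$ if
\[
\mu(U_{d,s}\cap[\tau])\ge\theta_r\cdot2^{-|\tau|}.
\]
It is \emph{selected} at stage $s$ if it is ripe and none of its nonempty proper prefixes is ripe at that stage. Let $T_{d,r}$ be the set of strings of class $r$ that are selected at some stage. These sets are uniformly c.e.

\begin{lem}[Total size of the selected strings]\label{carleson}
For all $d,r$ we have $\sum_{\tau\in T_{d,r}}2^{-|\tau|}\le2^{g(r)+1-d}$.
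\end{lem}
\begin{proof}
Fix $\tau\in T_{d,r}$, and let $A$ be the set of minimal proper extensions of $\tau$ in $T_{d,r}$. Members of $A$ have length at least $|\tau|+2^{r+1}$. So each of them properly extends some $y\succeq\tau$ of length $|\tau|+2^r$, and such a $y$ has class greater than $r$.

Fix $y$, and take finitely many members $\tau_1,\dots,\tau_k$ of $A$ that extend it. Let $s$ be the last stage at which one of them is selected for the first time. At stage $s$ all the $\tau_i$ are ripe, while $y$ is not. Since the $\tau_i$ are pairwise incomparable,
\[
\theta_r\sum_i2^{-|\tau_i|}\le\mu(U_{d,s}\cap[y])<\theta_{r+1}\cdot2^{-|y|}.
\]
As $\theta_{r+1}/\theta_r\le1-2^{-g(r)}$, summing over $y$ gives
\[
\sum_{\tau'\in A}2^{-|\tau'|}\le(1-2^{-g(r)})\cdot2^{-|\tau|}.
\]
The cylinders of the minimal members of $T_{d,r}$ have total measure at most $\mu(U_d)/\theta_r\le2^{1-d}$. We have shown that each further generation of $T_{d,r}$ is smaller by a factor of at most $1-2^{-g(r)}$. The lemma follows by summing the geometric series.
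\end{proof}

For each $\tau\in T_{d,r}$, ask for a prefix-free description of length $|\tau|-d+g(d)+2g(r)$. By Lemma \ref{carleson}, the total weight is at most $\sum_{d,r}2^{1-g(d)-g(r)}\le1/2$. So the Kraft--Chaitin theorem provides these descriptions, up to an additive constant.

Now suppose that $\sigma\ne\lambda$ and $\capi(\sigma)>d$. Then $[\sigma]\subseteq U_{d,s}$ for some $s$, so $\sigma$ is ripe at stage $s$. Its shortest ripe prefix $\tau$ is selected, and has class $r\le\floor{\log|\sigma|}$. Since $g$ is nondecreasing, $\tau$ is as required. The last assertion of the theorem follows from \eqref{copy}.

\subsection{Requests and reserves}\label{reserves}

Both lower bounds come from a game. A \emph{block} is a cylinder $[p]$, regarded as a set of descriptions. We make requests $(\sigma,b)$, where $b$ is a power of $1/2$. The opponent answers a request by \emph{granting} to $\sigma$ a block of measure $b$. The only rule is that blocks granted to incomparable strings must be disjoint.

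\begin{defi}[Reserves]
At a given time, a block $J$ is a \emph{reserve for $\sigma$} if it contains some granted block, and every grant of a block inside $J$ was made to an extension of $\sigma$.
\end{defi}

A reserve for $\sigma$ may be destroyed by a later grant. We will nevertheless count the measure of former reserves against the opponent. The next lemma allows us to do so without counting any space twice.

\begin{lem}[Overlapping reserves]\label{overlap}
Let $J$ be a reserve for $\sigma$ at time $t$, and let $J'$ be a reserve for $\sigma'$ at time $t'\ge t$. Suppose that $\mu(J)\le\mu(J')$ and $J\cap J'\ne\emptyset$. Then $\sigma$ and $\sigma'$ are comparable, and $J'$ is a reserve for $\sigma'$ at all times from $t$ to $t'$.
\end{lem}
\begin{proof}
We have $J\subseteq J'$. By time $t$, some block inside $J$ has been granted to a string, which must extend both $\sigma$ and $\sigma'$. So $J'$ contains a granted block from time $t$ onward. The other condition on $J'$ holds at time $t'$, and hence at all earlier times.
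\end{proof}

\subsection{Saving with delay: proof of Theorem \ref{seq}}

In an infinite play the opponent has more freedom, since he may compress a prefix of the requested string, or all of its long extensions. We model this by allowing him to \emph{pass} on a request, and we bound the total size of the passed requests separately.

{\bf Parameters.}
Fix a large integer $c$, and let $h_1=0$. Given $h_i$, let $d_i$ be the least integer $d\ge2$ with $d-\ceil{\log d}-3c\ge h_i+3$, and put
\[
g_i=\ceil{\log d_i}+3c,\qquad a_i=2^{-g_i},\qquad h_{i+1}=d_i+1.
\]
Then $d_i-d_{i-1}\le\log d_i+O(c)$. So for fixed $c$ we have $d_i=O(i\log i)$, and $\sum_ia_i=\infty$. Choose $k$ with $\sum_{i\le k}a_i>12$, and a power of two $N\ge4k$.

We define procedures $Q_i(u,m)$ for $i=k+1,k,\dots,1$. A run of $Q_i(u,m)$ makes finitely many requests for extensions of $u$, and returns a finite set of blocks. Each returned block was a reserve for some extension of $u$ at some time during the run. Its measure lies between $2^{-L_i(|u|,m)}$ and $2^{-m}$, where $L_i$ is computable and $L_i(l,m)\ge m$. The \emph{budget} of the run is $2^{h_i-|u|}$. Its \emph{yield} is the total measure of the returned blocks plus the total size $b$ of the passed requests.

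Suppose that up to $p$ runs of $Q_{i+1}$ are to be made on strings of a common length $l$. We \emph{schedule them below $2^{-m}$} by giving the $s$th run the parameter $m_s$, where $m_p=m$ and $m_s=L_{i+1}(l,m_{s+1})$. Then the blocks returned by a run are no larger than those returned by later runs.

{\bf Construction.}
The procedure $Q_{k+1}$ does nothing. For $i\le k$, let $\theta$ be the budget of $Q_i(u,m)$, and make the following preparations.
\begin{itemize}
\item Choose $N$ extensions of $u1$, called \emph{spares}, on each of which $Q_{i+1}$ has budget $\theta/N$. This is possible as $h_{i+1}>h_i$. Schedule the runs on the spares below $2^{-m}$.
\item The \emph{slots} are the extensions $v$ of $u0$ of one fixed length. Put $\theta_v=2^{h_i+1-|v|}$, so that $\sum_v\theta_v=\theta$. Choose the length so that $b=a_i\theta_v$ is at most $2^{-m}$, and is no larger than any block that a run on a spare may return.
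\item The \emph{core} of $v$ is $x_v=v0^{d_i-h_i-1}$, so that $\theta_v=2^{d_i-|x_v|}$. The \emph{cells} of $v$ are the $N$ extensions of $x_v0$ by $\log N$ bits. On each cell $Q_{i+1}$ has budget $\theta_v/N$. Schedule the runs on all the cells of all the slots below $b$.
\end{itemize}
The run has three steps.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item While some slot has an unused cell and no reserve of measure $b$, run $Q_{i+1}$ on such a cell.
\item For each slot $v$ that has no reserve of measure $b$ at the end of step 1, make the request $(v,b)$. We call this a request of \emph{level} $i$.
\item Let $\theta'$ be the total budget of the runs in step 1. Run $Q_{i+1}$ on $\floor{N(1-\theta'/\theta)}$ of the spares.
\end{enumerate}
Return the blocks from step 3, and the blocks from step 1 except for those of the last run in each slot. In addition, for each slot return one reserve of measure $b$ that it had at the end of step 1, or else the block granted to it in step 2, if there is one. A block granted to $v$ in step 2 is a reserve for $v$, since every string requested earlier that is comparable with $v$ extends $v$.

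\begin{lem}[Yield and weight]\label{yield}
Consider a run of $Q_i$ with budget $\theta$.
\begin{enumerate}[\hspace{0.5cm}(a)]
\item If the run finishes, the returned blocks are pairwise disjoint and the yield is at least $(1-2/N)^{k-i}\cdot\theta\sum_{j=i}^ka_j$.
\item At any time, if $V$ is a set of requested slots whose cores are pairwise incomparable, then $\sum_{v\in V}\theta_v\le\theta$.
\end{enumerate}
\end{lem}
\begin{proof}
We use downward induction on $i$. By Lemma \ref{overlap} and the scheduling, blocks that come from different cells, slots or spares are disjoint. The only remaining case is a block $J$ from a cell of $v$ which meets the block $J'$ returned for $v$ itself. In this case Lemma \ref{overlap} shows that $J'$ was a reserve for $v$ from the end of the run on that cell until the end of step 1. So that run was the last one in $v$, and $J$ was not returned.

Each slot contributes $b$ to the yield, for a total of $a_i\theta$. The retained runs of step 1 have total budget at least $\theta'-\theta/N$. Those of step 3 have total budget at least $\theta-\theta'-\theta/N$. This gives (a).

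For (b), a slot $v$ of level $i$ is requested only after all its cells have been used, and their budgets add up to $\theta_v$. So the members of $V$ that extend $v$ have total weight at most the budget of the used cells of $v$. The runs in steps 1 and 3 have total budget at most $\theta$.
\end{proof}

{\bf Playing against the optimal machine.}
Run $Q_1(\lambda,0)$, which has budget 1. Given a request $(v,b)$ of level $i$ with core $x$, wait for a finite prefix-free set of strings $\tau$, all comparable with $x1$, whose cylinders cover $[x1]$ and which have descriptions of length at most $|\tau|-d_i+g_i$. The blocks of these descriptions have measure at least $2^{d_i-g_i-|\tau|}$. There are three cases.
\begin{enumerate}[\hspace{0.5cm}(i)]
\item Some $\tau$ satisfies $v\preceq\tau\preceq x$. Its description also describes $v$, and its block has measure at least $b$. Grant a sub-block of measure $b$ to $v$. This is legal by \eqref{disj}.
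\item Every $\tau$ extends $x1$. The opponent passes.
\item Some $\tau$ is a proper prefix of $v$. The opponent passes.
\end{enumerate}
Suppose that the run finishes. In case (ii), the blocks describing extensions of $x1$ have total measure at least $b/2$. The strings $x1$ of distinct slots are incomparable. So by \eqref{disj} the requests in case (ii) have total size at most 2.

For case (iii), fix the level $i$ and consider the minimal strings among the $\tau$ that occur in this case. By \eqref{disj} they satisfy $\sum_\tau2^{-|\tau|}\le2^{g_i-d_i}$. The slots of level $i$ are pairwise incomparable, so these requests have total size at most $a_i\cdot2^{h_i+1+g_i-d_i}\le a_i/4$.

The returned blocks have total measure at most 1, and $(1-2/N)^{k-1}\ge1/2$. Lemma \ref{yield} now gives
\[
\tfrac12\sum_{i\le k}a_i\le1+2+\tfrac14\sum_{i\le k}a_i,
\]
contrary to the choice of $k$. Hence some request, say of level $i$ and with core $x$, waits forever. By compactness there is $X\in[x1]$ with $\comp(X)<d_i-g_i$. In particular $X$ is random, so $\capi(X)$ is finite.

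It remains to place capital on $x$. Let $\nu_c(\tau)$ be the maximum of $\sum_{v\in V}\theta_v$ over all sets $V$ of requested slots whose cores are pairwise incomparable extensions of $\tau$. Then $\nu_c(\tau)\ge\nu_c(\tau0)+\nu_c(\tau1)$, and $\nu_c(\lambda)\le1$ by Lemma \ref{yield}. The construction is uniform in $c$, so $\sum_{c\ge1}2^{|\tau|-c}\nu_c(\tau)$ is an enumerable supermartingale. Its value at $x$ is at least $2^{d_i-c}$.

For all large $c$ we therefore have $\capi(X)\ge d_i-2c\ge c+3$. Since $t-\log t$ is increasing for $t\ge2$,
\[
\comp(X)<d_i-\log d_i-3c\le\capi(X)-\log\capi(X)-c.
\]
This concludes the proof of Theorem \ref{seq}.

\section{Capital without compression: proof of Theorem \ref{lower}}\label{mainproof}

We use the game of \S\ref{reserves}, without passes. In this section every request for $\sigma$ has size $2^{-|\sigma|}$, and a \emph{reserve for $\sigma$} always means one of measure $2^{-|\sigma|}$. The block granted to $\sigma$ is then a reserve for $\sigma$ at the time of the grant. Indeed, any block inside it was granted to a string that is comparable with $\sigma$ and at least as long.

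Our cost is the measure of the union of the requested cylinders. The aim is to make the opponent use almost as much space as the identity machine would, while our own cost is tiny.

{\bf Paying once for two attacks.}
Suppose that we have a strategy whose cost is at most $\rho$ times the space that it makes the opponent use. We apply it first at very fine scales, spreading small requests over the Cantor space. We call this \emph{loading}. We then apply it again at a coarser scale. The cylinders requested in the second attack already contain part of the load, and we do not pay for that part twice.

The opponent does pay twice, unless his large blocks are built around his small ones. To arrange this, he must keep reserves for the coarse strings during the loading. But we stop loading a string while it has a reserve, so such reserves take up space and cost us almost nothing. In either case the ratio $\rho$ improves.

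The parameters of the iteration are
\[
\rho_0=1,\qquad\rho_{t+1}=\frac{\rho_t}{1+\rho_t^3/128},\qquad\alpha_t=\frac34+2^{-t-2},\qquad N_t=2^{2t+9},
\]
\[
L_0=1,\qquad L_{t+1}=L_t+\log N_t+N_t^2L_t.
\]
We have $\rho_t^{-3}+3/128\le\rho_{t+1}^{-3}\le2\rho_t^{-3}$ and $L_{t+1}\le3N_t^2L_t$. Hence for $t\ge1$,
\begin{equation}\label{params}
2^{-t}\le\rho_t^3\le43/t\qquad\text{and}\qquad\log L_t=O(t^2).
\end{equation}

\begin{lem}[Amplification]\label{amp}
There are procedures $P_t(F,m)$, computable uniformly in $t$, with the following properties. The input is a number $m$ and a nonempty union $F$ of cylinders of strings of length $m$. Call $\sigma$ \emph{admissible} if $[\sigma]\subseteq F$ and $m\le|\sigma|<m+L_t$. Started from any position of the game, the procedure requests finitely many admissible strings. If all requests are answered, it returns a finite set of pairs $(J,\sigma)$ such that:
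\begin{enumerate}[\hspace{0.5cm}(a)]
\item the blocks $J$ are pairwise disjoint, each $\sigma$ is admissible, and $J$ was a reserve for $\sigma$ at some time during the run;
\item each infinite sequence extends $\sigma$ for at most $2^t$ of the pairs;
\item the total measure $w$ of the blocks satisfies $w\ge\alpha_t\cdot\mu(F)$;
\item the union $E$ of the cylinders requested during the run satisfies $\mu(E)\le\rho_t\cdot w$.
\end{enumerate}
\end{lem}

The procedure $P_0$ requests all strings of length $m$ in $F$, and returns them with their granted blocks. We now define $P_{t+1}$ from $P_t$.

\subsection{Loading and the second attack: construction for Lemma \ref{amp}}

Fix $t,F,m$. We write $\rho,\alpha,N,L$ for $\rho_t,\alpha_t,N_t,L_t$, and put
\[
\delta=1/N,\qquad\kappa=\rho^2/16,\qquad\beta=(2^t+2)\delta.
\]
By \eqref{params},
\begin{equation}\label{beta}
\beta\le2^{-t-7}\le\rho^3/128\qquad\text{and}\qquad\alpha-\beta\ge\alpha_{t+1}.
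\end{equation}
In this subsection and the next, all measures are expressed in units of $\mu(F)$, and we identify strings with their cylinders.

A string in $F$ is \emph{watched} if it is admissible for $P_t(F,m)$. It is a \emph{leaf} if it has length $m+L$. The \emph{cells} of a leaf are its $N$ extensions by $\log N$ bits. At any time, a leaf is
\begin{itemize}
\item \emph{blocked} if one of its watched prefixes has a reserve;
\item \emph{exhausted} if all its cells have been used;
\item \emph{open} if it is neither blocked nor exhausted;
\item \emph{light} if the requests of the present run cover less than a fraction $\kappa$ of it, and \emph{heavy} otherwise.
\end{itemize}

{\bf Loading.}
The loading proceeds in rounds $s=1,2,\dots$ If the open light leaves have total measure at least $\delta$, choose them, and call the round \emph{light}. Otherwise, if the open heavy leaves have total measure at least $\delta$, choose them. If neither holds, the loading ends.

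Take one unused cell from each chosen leaf, and let $F_s$ be the union of these cells. Run $P_t(F_s,m_s)$, where
\[
m_s=m+L+\log N+(N^2-s)L.
\]
The sets $F_s$ are disjoint and have measure at least $\delta^2$, so there are at most $N^2$ rounds. Later rounds use shorter strings, and all the strings are admissible for $P_{t+1}(F,m)$. Each of them lies in a single cell.

Among the pairs returned in these rounds, discard those whose string lies in the last used cell of its leaf. Call the others \emph{retained}. At the end of the loading, let $r$ be the measure of the blocked leaves, and let $x$ be the measure of the leaves that are both exhausted and light.

{\bf Completion.}
There are two cases.
\begin{enumerate}[\hspace{0.5cm}(1)]
\item If $r+x\ge\rho/4$, consider the minimal strings among the watched strings that now have reserves. Pair each of them with one of its reserves. Return these pairs and the retained pairs.
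\item If $r+x<\rho/4$, run $P_t(F,m)$. Return its pairs and the retained pairs.
\end{enumerate}

\subsection{Verification of the amplification}

{\bf Clauses (a) and (b).}
Blocks from different rounds are reserves for incomparable strings, and the later blocks are larger. So they are disjoint by Lemma \ref{overlap}. By the same lemma, the blocks added in case 1 are pairwise disjoint. Those added in case 2 are pairwise disjoint by induction.

Now let $(J,\sigma)$ come from round $s$, and let $(J',\sigma')$ be added in the completion. Suppose that $J$ meets $J'$. The string $\sigma'$ is watched, so $\mu(J)<\mu(J')$. By Lemma \ref{overlap}, $\sigma'$ is a prefix of the leaf containing $\sigma$, and $J'$ is a reserve for $\sigma'$ from the end of round $s$ until the end of the loading. That leaf is therefore blocked in all later rounds. So $(J,\sigma)$ was discarded, which proves (a).

Each sequence lies in at most one $F_s$. The loading and the completion thus contribute at most $2^t$ pairs each to the count in (b), which proves (b) for $t+1$.

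{\bf Estimates for the loading.}
Let $E_1$ be the union of the cylinders requested in the loading. Let $w_1$ be the total measure of the blocks returned in its rounds, before any are discarded. The last used cells have total measure at most $\delta$. Since $\mu(J)=\mu([\sigma])$ for each pair, clause (b) for $P_t$ shows that
\begin{equation}\label{discard}
\text{the discarded blocks have total measure at most }2^t\delta.
\end{equation}
When the loading ends, the open leaves have measure less than $2\delta$. So the exhausted leaves have measure at least $1-r-2\delta$, and clause (c) for $P_t$ gives
\begin{equation}\label{cover}
w_1\ge\alpha(1-r-2\delta).
\end{equation}
The requests of the light rounds cover at most a fraction $\kappa+\delta$ of each leaf. All the cells of an exhausted light leaf were used in light rounds, so these rounds return blocks of total measure at least $\alpha x$. Clause (d) for $P_t$ holds in every round. Hence
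\begin{equation}\label{slack}
\rho w_1-\mu(E_1)\ge\max\{0,\ \rho\alpha x-\kappa-\delta\}.
\end{equation}

{\bf Clauses (c) and (d).}
Let $w$ and $E$ refer to the whole run of $P_{t+1}$. We show that in both cases
\begin{equation}\label{goal}
w\ge\alpha-\beta\qquad\text{and}\qquad\rho w-\mu(E)\ge\rho^3/64-\beta.
\end{equation}

In case 1 the added blocks have total measure $r$, and $E=E_1$. By \eqref{discard} we have $w\ge w_1-2^t\delta+r$, so \eqref{cover} gives $w\ge\alpha-\beta$. By \eqref{slack}, and since $1/2\le\alpha\le1$,
\[
\rho w-\mu(E)\ge\rho\alpha x-\kappa+\rho r-\beta\ge\frac{\rho(r+x)}{2}-\kappa-\beta\ge\frac{\rho^2}{16}-\beta.
\]

In case 2, let $w_2$ and $E_2$ refer to the final run of $P_t$, and let $e=\mu(E_2)$. Then $w\ge w_2\ge\alpha$ and $e\le\rho w_2$. At the end of the loading, every light leaf is blocked, exhausted or open. So the light leaves have measure at most $r+x+2\delta<\rho/4+2\delta$. The set $E_2$ is a union of leaves, and $E_1$ covers at least a fraction $\kappa$ of each heavy leaf. Therefore
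\[
\mu(E_1\cap E_2)\ge\kappa\,(e-\rho/4-2\delta).
\]
This is the part of the load for which we do not pay twice. Using \eqref{discard}, \eqref{slack} and $\rho w_2-e\ge\kappa(\rho w_2-e)$, we obtain
\begin{align*}
\rho w-\mu(E)&\ge\big(\rho w_1-\mu(E_1)\big)-2^t\delta+(\rho w_2-e)+\kappa\,(e-\rho/4-2\delta)\\
&\ge\kappa\,(\rho w_2-\rho/4)-\beta\ \ge\ \kappa\rho/4-\beta\ =\ \rho^3/64-\beta.
\end{align*}
This proves \eqref{goal}.

By \eqref{beta} we conclude that $w\ge\alpha_{t+1}$ and $\rho w\ge\mu(E)+\rho^3/128$. In our units $\mu(E)\le1$, so $\rho w\ge(1+\rho^3/128)\,\mu(E)$. That is, $\mu(E)\le\rho_{t+1}w$, which completes the proof of Lemma \ref{amp}.

\subsection{Playing against the optimal machine: concluding the proof of Theorem \ref{lower}}

Given $d\ge1$, let $t=43\cdot2^{3d}$, so that $\rho_t\le2^{-d}$ by \eqref{params}. Let $u_1,\dots,u_{2^d}$ be the strings of length $d$. In a single game, run
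\[
P_t\big([u_s],\ d+(2^d-s)L_t\big)\qquad\text{for }s=1,\dots,2^d\text{ in turn.}
\]
All the requested strings are nonempty and shorter than $n_d=d+2^dL_t$. By \eqref{params} we have $\log n_d=O(2^{6d})$.

On a request for $\sigma$, the opponent waits for a description $p$ of $\sigma$ of length $|\sigma|-1$, and grants the block $[0p]$. These moves are legal by \eqref{disj}. Extensions of descriptions are descriptions, so the request is answered exactly when $\Km(\sigma)<|\sigma|$.

All granted blocks lie in $[0]$. A reserve for a nonempty string has measure at most $1/2$ and contains a granted block, so it lies in $[0]$ as well. By Lemma \ref{overlap}, the blocks returned by different runs are disjoint. Hence the finished runs return blocks of total measure at most $1/2$. If all $2^d$ runs finished, clause (c) of Lemma \ref{amp} would make this total at least $3/4$. So the request for some string $\sigma_d$ is never answered, and
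\[
\Km(\sigma_d)\ge|\sigma_d|.
\]

Let $V_d$ be the union of all the cylinders requested in this game. By clause (d) of Lemma \ref{amp}, the finished runs contribute measure at most $\rho_t/2$ to $V_d$. The unfinished run is confined to a cylinder of measure $2^{-d}$. So $\mu(V_d)\le2^{1-d}$. The sets $V_d$ are effectively open, uniformly in $d$. Thus
\[
T(\tau)=\sum_{d\ge1}d^{-2}\cdot2^{d+|\tau|}\cdot\mu(V_d\cap[\tau])
\]
is an enumerable martingale. Since $[\sigma_d]\subseteq V_d$, we have $T(\sigma_d)\ge2^d/d^2$, and so
\[
\capi(\sigma_d)\ge d-2\log d-O(1).
\]
Given a large $n$, take the largest $d$ with $n_d\le n$. Then $d\ge\frac16\log\log n-O(1)$. So $|\sigma_d|\le n$ and $\capi(\sigma_d)\ge\frac17\log\log n$, which concludes the proof of Theorem \ref{lower}.

\section{Conclusion and brief discussion}\label{concl}

A computable strategy with divisible money can always turn its winnings into a shorter description of the outcomes. We have seen that the answer to \eqref{question} for enumerable strategies depends on when the saving must take place. With unlimited delay, winnings of $d$ bits cost $(1+o(1))\log d$ bits to save. Without delay there is a further cost of order $\log\log n$ at length $n$, and this can exceed all that was won. So enumerable strategies have a savings paradox of their own, although no restriction is placed on their wagers. Its source is the discreteness of descriptions: capital can be collected from scattered pieces, while a description must be a single cylinder.

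Several questions remain. Corollary \ref{order} leaves the coefficient of $\log\log n$ between $1/7$ and 2, and we do not know its value. For infinite plays, a fine $g$ is a sufficient overhead and $g(d)=\log d$ is not. We do not know whether the convergence of $\sum_d2^{-g(d)}$ is the exact dividing line, as it is for saving under granular wagers. Finally, Theorem \ref{upper} shows that a gap larger than any multiple of $\log\log n$ can only occur on strings whose deficiency is more than polylogarithmic in $n$. The order of the gap on those strings is not settled by the present results.

\end{document}
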